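\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PV}{\mathbb{P}V}

\begin{document}
\begin{center}
{\Large Classification of bilinear equations for the Casorati
determinant\\[1.5mm] solution to the non-autonomous discrete KdV equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All bilinear equations satisfied by the Casorati determinant solution of
the non-autonomous discrete KdV equation are determined, on stencils of
any size and for arbitrary non-resonant lattice intervals. A bilinear
form in one $\tau$ function with a fixed gauge exists if and only if the
lattice is uniform in at least one direction. If both intervals change
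infinitely often, none exists even when the gauge may depend on the
solution. The lattice Boussinesq equation and the higher lattice
Gel'fand--Dikii equations are shown to have no such form, even on a
uniform lattice.
\end{abstract}

\section{Introduction}
The subject of this article is the non-autonomous discrete KdV equation
\begin{equation}
(k_m+l_{n+1})v_{n+1}^m-(k_{m+1}+l_n)v_n^{m+1}
=\frac{k_m-l_n}{v_n^m}-\frac{k_{m+1}-l_{n+1}}{v_{n+1}^{m+1}},
\label{kdv}
\end{equation}
where $(m,n)\in\Z^2$, and $k_m=1/a_m$, $l_n=1/b_n$ are the reciprocals of
the lattice intervals. It describes a motion of discrete centro-affine
curves \cite{Mat}, and it is Hirota's equation \cite{Hir} when the
intervals are constant. Kajiwara and Ohta \cite{KO} proved that, for all
$a_m$ and $b_n$, eq.(\ref{kdv}) is solved by
\begin{gather}
v_n^m=\frac{\tau_{n+1}^m\tau_n^{m+1}}{\tau_n^m\tau_{n+1}^{m+1}},
\label{dep}\\
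\tau_n^m=\det\Bigl(\alpha_ip_i^{j-1}E_n^m(p_i)
+\beta_i(-p_i)^{j-1}E_n^m(-p_i)\Bigr)_{i,j=1}^N,
\label{cas}
\end{gather}
where $E_0^0=1$, $E_n^{m+1}(z)=(1+a_mz)E_n^m(z)$ and
$E_{n+1}^m(z)=(1+b_nz)E_n^m(z)$. They found three bilinearizations. Each
contains an auxiliary $\tau$ function, which the autonomous equation does
not need. They also showed that two standard routes to an equation in
$\tau$ alone break down. This leaves open whether a larger stencil, other
coefficients or another gauge would remove the auxiliary function.

Later bilinearizations of related equations also use several $\tau$
functions \cite{HKM,SZZ} or additional lattice directions \cite{WZM,Atk}.
Equations in one function have been classified when their shape is
prescribed. Hietarinta and Zhang \cite{HZ} treated constant coefficients
on the $3\times3$ stencil, and Mase \cite{Mase} treated non-autonomous
equations of Hirota--Miwa and discrete BKP type. The same question arises
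for the lattice Gel'fand--Dikii hierarchy \cite{NPCQ}, where the known
closed equations for $\tau$ are trilinear in the Boussinesq case
\cite{ZZN} and quadrilinear in a higher case \cite{KNMQ}. To our
knowledge, in neither setting has a bilinear equation on an arbitrary
stencil been excluded.

We answer these questions. For eq.(\ref{kdv}) we assume that $k_m$, $l_n$
are nonzero complex numbers satisfying the non-resonance condition
\begin{equation}
k_m\ne\pm l_n,\qquad k_m\ne-k_{m'},\qquad l_n\ne-l_{n'}
\qquad\text{for all }m,m',n,n'.
\label{nonres}
\end{equation}
Values may repeat in any pattern. For positive intervals,
eq.(\ref{nonres}) says only that no coefficient of eq.(\ref{kdv})
vanishes. Our results are the following.
\begin{enumerate}
\item The bilinear equations satisfied by (\ref{cas}) have an explicit
basis consisting of five families (Theorem \ref{thm:list}).
\item A bilinear form of eq.(\ref{kdv}) in $\tau$ alone, with a fixed
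gauge, exists exactly when one of the two sequences is constant. If both
change infinitely often, a gauge depending on the solution does not help
(Theorems \ref{thm:fixed} and \ref{thm:free}). The number of $\tau$
functions in \cite{KO} is then minimal.
\item The Casorati determinants of the higher reductions satisfy no
bilinear equation on a non-resonant plane lattice
(Theorem \ref{thm:GD}).
\end{enumerate}

Two ingredients of the proofs are classical. One is the description of a
reduction of the KP hierarchy by a subspace stable under $z^r$ \cite{SW}.
The other is Jacobi's determinant for rational interpolation \cite{Jac};
see \cite{STZ} for the relation between interpolation and non-autonomous
integrable systems.

In Section 2 we derive the five families. Section 3 contains the
classification and the non-existence theorems, and Section 4 lists the
cases left open. Four lemmas on determinants are proved in the appendix.

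\section{Bilinear equations of the discrete KdV equation}
We call the lines of fixed $m$ columns and those of fixed $n$ rows. Put
\begin{align*}
T^+_{m,n}&=(k_m+l_{n-1})v_{n-1}^m+\frac{l_n-k_m}{v_n^m},\\
T^-_{m,n}&=(k_{m-1}+l_n)v_n^{m-1}+\frac{l_{n-1}-k_{m-1}}{v_{n-1}^{m-1}}.
\end{align*}
After a shift, eq.(\ref{kdv}) reads $T^+_{m,n}=T^-_{m,n}$. Under
eq.(\ref{dep}) this is the trilinear equation
\begin{equation}
\begin{split}
&\tau_{n-1}^m\bigl[(k_m-l_n)\tau_{n+1}^{m+1}\tau_n^{m-1}
+(k_{m-1}+l_n)\tau_{n+1}^{m-1}\tau_n^{m+1}\bigr]\\
={}&\tau_{n+1}^m\bigl[(k_m+l_{n-1})\tau_{n-1}^{m+1}\tau_n^{m-1}
+(k_{m-1}-l_{n-1})\tau_{n-1}^{m-1}\tau_n^{m+1}\bigr],
\end{split}
\label{tri}
\end{equation}
which we attach to the site $(m,n)$. It is invariant under the gauge
transformation $\tau_n^m\mapsto F_mG_n\tau_n^m$ and under the interchange
$(m,k)\leftrightarrow(n,l)$.

Suppose that $k_{m-1}=k_m=k$, and put $l=l_n$, $l'=l_{n+1}$. Then the
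determinant (\ref{cas}) satisfies
\begin{equation}
(k+l)\tau_n^{m+1}\tau_{n+1}^{m-1}+(k-l)\tau_n^{m-1}\tau_{n+1}^{m+1}
=2k\,\tau_n^m\tau_{n+1}^m. \tag{I}
\end{equation}
If in addition $l_{n+1}=l_n$, it satisfies
\begin{equation}
(k+l)^2\tau_n^{m+1}\tau_{n+2}^{m-1}-(k-l)^2\tau_n^{m-1}\tau_{n+2}^{m+1}
=4kl\,(\tau_{n+1}^m)^2, \tag{II}
\end{equation}
and if $l_{n+2}=l_n$, with $l'$ arbitrary, it satisfies
\begin{equation}
\begin{split}
&(k+l)^2(k+l')\tau_n^{m+1}\tau_{n+3}^{m-1}
+(k-l)^2(k-l')\tau_n^{m-1}\tau_{n+3}^{m+1}\\
&\qquad=2k(k^2-l^2)\tau_n^m\tau_{n+3}^m
+4kl(l+l')\tau_{n+1}^m\tau_{n+2}^m .
\end{split}\tag{III}
\end{equation}
We write (I$'$) and (III$'$) for the images of (I) and (III) under the
interchange. Equations (I), (I$'$) and (II) are Hirota's bilinear KdV and
Toda equations \cite{Hir}; see also \cite{HZ}.

We derive these equations from two first integrals, which will be needed
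again in Section 3.3. Let $\tau$ be any nowhere vanishing function, and
write $x_j=\tau_{n+j}^m$, $y_j=\tau_{n+j}^{m+1}$ and $k=k_m$. For
$l_n=l_{n+1}=l$, substitution of eq.(\ref{dep}) gives
\begin{equation}
J^m:=\frac{(k+l)x_2y_0+(l-k)x_0y_2}{x_1y_1}
=T^+_{m,n+1}\frac{x_0x_2}{x_1^2}=T^-_{m+1,n+1}\frac{y_0y_2}{y_1^2}.
\label{J}
\end{equation}
For $l_n=l_{n+2}=l$ and $l_{n+1}=l'$ it gives
\begin{equation}
\begin{split}
K^m:={}&(k+l)(k+l')\frac{x_3y_0}{x_1y_2}+(k-l)(k-l')\frac{x_0y_3}{x_2y_1}\\
&+(l^2-k^2)\Bigl(\frac{x_0x_3}{x_1x_2}+\frac{y_0y_3}{y_1y_2}\Bigr)\\
={}&\bigl(T^+_{m,n+1}T^+_{m,n+2}+l^2-l'^2\bigr)\frac{x_0x_3}{x_1x_2}\\
={}&\bigl(T^-_{m+1,n+1}T^-_{m+1,n+2}+l^2-l'^2\bigr)\frac{y_0y_3}{y_1y_2}.
\end{split}
\label{K}
\end{equation}
Hence $J^{m-1}=J^m$ is equivalent to eq.(\ref{tri}) at $(m,n+1)$, and
$K^{m-1}=K^m$ follows from eq.(\ref{tri}) at $(m,n+1)$ and $(m,n+2)$.

For the determinant (\ref{cas}) we therefore have $J^m=J^{m+1}$ and
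$K^m=K^{m+1}$. With the origin moved to $(m,n)$, these are identities of
rational functions whose left sides do not contain $k_{m+1}$. We may thus
evaluate the right sides at $k_{m+1}=l$. There $y_0=x_1$, $y_1=x_2$ in
eq.(\ref{J}), and $y_0=x_1$, $y_2=x_3$ in eq.(\ref{K}). We obtain
\begin{equation}
J^m=2l,\qquad K^m=2l(l+l').
\label{JK}
\end{equation}
The first equation is (I$'$), and (I) follows by symmetry.

Next let $\tau$ be any nowhere vanishing solution of (I) at the column
$m$. With $s_j=\tau_{n+j}^{m-1}/y_j$ and
$q_j=2kx_jx_{j+1}/(y_jy_{j+1})$, eq.(I) reads
$(k+l_{n+j})s_{j+1}+(k-l_{n+j})s_j=q_j$. The left sides of (II) and (III)
are then, respectively,
\begin{gather*}
y_0y_2\bigl[(k+l)q_1-(k-l)q_0\bigr]=2kx_1^2J^m,\\
\begin{split}
y_0y_3\bigl[(k+l)(k+l')q_2-(k^2-l^2)q_1&+(k-l)(k-l')q_0\bigr]\\
&=2k(k^2-l^2)x_0x_3+2kx_1x_2K^m .
\end{split}
\end{gather*}
So, given (I), eqs.(II) and (III) are equivalent to the first and the
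second equation of (\ref{JK}). This completes the derivation.

\section{Classification of the bilinear equations}
A \emph{bilinear equation} is a finite sum
$\sum c_{xy}\tau(x)\tau(y)=0$, with $x,y\in\Z^2$ and $c_{xy}\in\C$. Its
\emph{support} is the set of sites which occur in it. We impose no
relation between the sites and no translation invariance. In particular,
multiplying $\tau$ by a prescribed nowhere vanishing function of $(m,n)$
only changes the coefficients. We call the equation an \emph{identity} if
it holds for all Casorati determinants of all sizes $N$.

\subsection{Determinant representation}
We treat all reductions together. Let $r\ge2$ and $\omega=e^{2\pi i/r}$.
The Casorati determinant of the $r$-reduction is
\begin{equation}
\tau_n^m=\det\bigl(\mu_i(z^{j-1}E_n^m)\bigr)_{i,j=1}^N,\qquad
\mu_i(\phi)=\sum_{s=0}^{r-1}\alpha_{is}\,\phi(\omega^sp_i).
\label{casr}
\end{equation}
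We assume that
\begin{equation}
k_m^r\ne l_n^r,\qquad k_m^r=k_{m'}^r\Rightarrow k_m=k_{m'},\qquad
l_n^r=l_{n'}^r\Rightarrow l_n=l_{n'}.
\label{nonresr}
\end{equation}
For $r=2$ these are eqs.(\ref{cas}) and (\ref{nonres}).

Put $\lambda=z^r$, and call $(-k_m)^r$ and $(-l_n)^r$ the \emph{nodes}.
To a finite product $E=\prod(1+z/\kappa)$, where each $\kappa$ is some
$k_m$ or $l_n$, we associate $e(\lambda)=\prod(\lambda-(-\kappa)^r)$. We
write $\tau[e]$ for the determinant (\ref{casr}) formed with $E$. A factor
common to all the $E$ under consideration can be absorbed in the
$\alpha_{is}$. We may therefore cancel a common factor of all the $e$ in
an identity, and we may place the origin at the lower left corner of any
given rectangle.

Let $X=(X_0,\dots,X_{r-1})$ be a vector of polynomials in $\lambda$, and
let $d=\deg e$. We reduce the first $d$ members of the sequence
\begin{equation}
X_0,\dots,X_{r-1},\ \lambda X_0,\dots,\lambda X_{r-1},\ \lambda^2X_0,\dots
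\label{seq}
\end{equation}
modulo $e$, and denote by $D[e](X)$ their determinant in the basis
$1,\lambda,\dots,\lambda^{d-1}$. Empty determinants equal $1$. Below, all
divisors are monic, and closure and density refer to the Zariski topology.

\begin{lemma}\label{lem:rep}
There are constants $\gamma(e)\ne0$ with the following property. If the
roots of $h$ are nodes, then the families $(\tau[e])_{e|h}$, taken over
all Casorati determinants, have the same closure as the families
$(c\,\gamma(e)D[e](X))_{e|h}$, taken over all $c\in\C$ and all $X$ modulo
$h$. No $D[e]$ vanishes identically.
\end{lemma}

Multiplying $X$ by a polynomial $s$ multiplies $D[e]$ by the product of
the values of $s$ at the roots of $e$. So every identity splits into
identities in which all the products $\tau[e]\tau[e']$ have the same
\emph{weight} $ee'$.

Consider a nonzero identity of one weight. Each product has a pair of
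columns $m\le m'$ and a pair of rows $n\le n'$. The weight fixes $m+m'$
and $n+n'$, so the column pairs are nested, and so are the row pairs. Take
the widest column pair which occurs, and then the widest row pair which
occurs together with it. We call $[m,m']\times[n,n']$ the \emph{leading
block}. It carries the two products $\tau_n^m\tau_{n'}^{m'}$ and
$\tau_n^{m'}\tau_{n'}^m$, which coincide if $m=m'$ or $n=n'$.

We isolate the leading block by differentiation. Given a node $\alpha$ and
$\nu\ge1$, choose a polynomial $\theta$ which vanishes to order exactly
$\nu-1$ at $\alpha$, and to high order at the other nodes involved. For
$\xi\in\C^r$, let $\partial_{\alpha,\xi}$ be the derivative along
$X\mapsto X+t\theta\xi$. It annihilates $D[e]$ if $\alpha$ has
multiplicity less than $\nu$ in $e$. If the multiplicity equals $\nu$,
then $\theta$ is a nonzero multiple of $e/(\lambda-\alpha)$ modulo $e$. We
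always take for $\nu$ the largest multiplicity present.

For $r=2$, identities of one weight can be tested on $X=(1,f)$. Let
$\langle g\rangle_e$ be the sum of the residues of $g/e$ at the roots of
$e$, and put
\begin{equation}
H[e]=\det\bigl(\langle\lambda^{i+j}f\rangle_e\bigr)_{0\le i,j<\lfloor d/2\rfloor},
\qquad \partial_\alpha=\partial_{\alpha,(0,1)}.
\end{equation}

\begin{lemma}\label{lem:H}
Let $r=2$.
\begin{enumerate}
\item[(a)] $D[e](1,f)=\pm H[e]$.
\item[(b)] If $\alpha$ has multiplicity $\nu\ge2$ in $e$, then
$\partial_\alpha H[e]$ is a nonzero constant multiple of
$H[e/(\lambda-\alpha)^2]$.
\item[(c)] If $A$ and $B$ are coprime and nonconstant, then $H[AB]$ and
$H[A]H[B]$ are linearly independent.
\item[(d)] If $u=\lambda-\alpha$ does not divide $B$ and $\deg B\ge2$,
then $H[u^2B]$, $H[u^2]H[B]$ and $H[u]H[uB]$ are linearly independent.
\end{enumerate}
\end{lemma}

\subsection{Completeness of the five families}
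\begin{theorem}\label{thm:list}
Assume eq.(\ref{nonres}). The equations {\rm(I), (I$'$), (II), (III)} and
{\rm(III$'$)}, taken wherever their conditions on the parameters hold,
form a basis of the identities of the determinant (\ref{cas}). An identity
supported in a rectangle is a combination of those supported in the same
rectangle. In particular, there is no nonzero identity if
$k_{m-1}\ne k_m$ and $l_{n-1}\ne l_n$ for all $m$ and $n$.
\end{theorem}

\begin{proof}
Consider a nonzero identity of one weight, with widest column pair
$(m,m')$. Put $A=\prod_{i=m}^{m'-1}(\lambda-k_i^2)$.

Suppose that a narrower pair $(m_1,m_1')$ occurs, and let
$\alpha=k_{m'-1}^2$. By equality of weights, the parameters between $m$
and $m_1$ are a permutation of those between $m_1'$ and $m'$. Hence
$(\lambda-\alpha)^2$ divides $A$. Moreover, $\alpha$ has larger
multiplicity in the column $m'$ than in any other column present. By Lemma
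\ref{lem:H}(b), $\partial_\alpha$ deletes all the narrower pairs, replaces
$A$ by $\tilde A=A/(\lambda-\alpha)^2$, and multiplies the remaining
coefficients by nonzero constants. If no narrower pair occurs, we do
nothing and put $\tilde A=A$. We call this the \emph{column reduction}.
The \emph{row reduction} $B\mapsto\tilde B$, where
$B=\prod_{j=n}^{n'-1}(\lambda-l_j^2)$ belongs to the widest row pair, is
defined in the same way. It can also be applied after a column reduction.

We claim that the leading block is that of one of the five equations, and
that both of its products occur. First, $m<m'$, since otherwise the row
reduction would leave a single nonzero product. There are two cases. In
both we put $c_2=0$ if $n=n'$.

\emph{Case 1: $A$ is not the square of a linear polynomial.} Then
$\tilde A\ne1$. The column reduction followed by the row reduction gives
\[
c_1H[\tilde A\tilde B]+c_2H[\tilde A]H[\tilde B]=0,
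\]
where $c_1$, $c_2$ are nonzero multiples of the coefficients in the
leading block. Both must be nonzero, so $n<n'$. Lemma \ref{lem:H}(c) gives
$\tilde B=1$, that is, $B=u^2$ with $u$ linear. The column reduction alone
is therefore a relation among $H[u^2\tilde A]$, $H[u^2]H[\tilde A]$ and
$H[u]H[u\tilde A]$. By Lemma \ref{lem:H}(d), $\deg\tilde A=1$. Thus either
$m'=m+1$, or $m'=m+3$ and $k_m=k_{m+2}$. These are the blocks of (I$'$)
and (III$'$).

\emph{Case 2: $A=u^2$ with $u=\lambda-\alpha$.} Let $(n,n')$ be the widest
row pair of the whole identity. The row reduction gives
\[
c_1H[u^2\tilde B]+c_2H[u^2]H[\tilde B]+c_3H[u]H[u\tilde B]=0,
\]
with coefficients not all zero. Applying $\partial_\alpha$ shows that
$c_1$ and $c_2$ can vanish only together, and then $c_3$ would vanish too.
So both are nonzero, $n<n'$, and $[m,m']\times[n,n']$ is the leading
block. By Lemma \ref{lem:H}(d), $\deg\tilde B\le1$. Thus $n'=n+1$, or
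$n'=n+2$ and $l_n=l_{n+1}$, or $n'=n+3$ and $l_n=l_{n+2}$. These are the
blocks of (I), (II) and (III). The claim is proved.

Now subtract a multiple of the corresponding equation so as to cancel one
product of the leading block. By the claim, the other product cancels as
well. The new identity is zero or has a lexicographically smaller leading
block, and its support stays in the rectangle. Induction shows that the
five families span all identities. They are independent because their
leading blocks are distinct.
\end{proof}

\subsection{Bilinearization with a fixed gauge}
We call a set $\B$ of bilinear equations a \emph{bilinear form} of
eq.(\ref{kdv}) if it has the following two properties.
\begin{enumerate}
\item[(B1)] Every Casorati determinant without zeros satisfies $\B$ after
multiplication by some gauge factor $F_mG_n\ne0$.
\item[(B2)] There is $\rho\ge1$ such that, at every site, eq.(\ref{tri})
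holds for each nowhere vanishing function on the square of radius $\rho$
about that site which satisfies the equations of $\B$ supported in this
square.
\end{enumerate}
In other words, $\B$ admits the solitons and implies the nonlinear
equation locally. We say that the gauge is \emph{fixed} if the same $F$
and $G$ serve for all the determinants, as in Hirota's method.

\begin{theorem}\label{thm:fixed}
Assume eq.(\ref{nonres}). Equation (\ref{kdv}) has a bilinear form with a
fixed gauge if and only if at least one of the sequences $k_m$, $l_n$ is
constant.
\end{theorem}

If $l_n$ is constant, the equations (I$'$) are such a form by
eq.(\ref{J}). The case of constant $k_m$ is symmetric. For the converse,
call $m$ a \emph{jump} of $k$ if $k_{m-1}\ne k_m$, and similarly for $l$.
Equations (III) and (III$'$) can reach across jumps, so we have to show
that they do not enforce eq.(\ref{tri}) there.

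\begin{proposition}\label{prop:local}
Let $R$ be the square of radius $3\rho$ about $(m_0,n_0)$, where $m_0$ is
a jump of $k$ and $n_0$ is a jump of $l$. Then $R$ contains a square of
radius $\rho$ carrying a nowhere vanishing function which satisfies all
identities supported in that square, but violates eq.(\ref{tri}) at its
centre.
\end{proposition}

\begin{proof}
Take $(m_0,n_0)=(0,0)$. By Theorem \ref{thm:list} it is enough to satisfy
the five families. Let $S$ and $S'$ be the maximal intervals containing
$0$ which consist of jumps of $k$ and of $l$, respectively.

Suppose first that $S'\not\subset[-2\rho,2\rho]$. Then all rows of the
square of radius $\rho$ about one of the sites $(0,\pm\rho)$ are jumps.
Only (I) and (III), at columns $m\ne0$, can be supported there. Put
\[
\tau_n^m=2^{(-1)^n}\ \text{ for odd }m>0,\qquad
\tau_n^m=1\ \text{ otherwise}.
\]
Every product in these equations equals $1$, so they hold. But
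$T^-_{0,n}=l_{n-1}+l_n\ne0$ and $T^+_{0,n}=4^{\pm1}(l_{n-1}+l_n)$, so
eq.(\ref{tri}) fails. The case $S\not\subset[-2\rho,2\rho]$ is symmetric.

Now let $S,S'\subset[-2\rho,2\rho]$. For small $t\in\C^{S\times S'}$ we
define $\tau$ on $R$ as follows. It equals $1$ on the two lowest rows and
on the two leftmost columns. At the interior sites it satisfies
\[
T^+_{m,n}-T^-_{m,n}=
\begin{cases}t_{m,n}&(m,n)\in S\times S',\\0&\text{otherwise}.\end{cases}
\]
Since $k_m\ne l_n$, these equations determine $\tau_{n+1}^{m+1}$
successively. The result is analytic in $t$, and it equals $1$ at $t=0$.

If a row is not a jump, eq.(\ref{tri}) holds along all of it. The integral
(\ref{J}) then keeps its boundary value $2l$, which gives (I$'$). In the
same way we get (I), and (II) follows as in Section 2.

Consider (III) on the rows $n,\dots,n+3$, where $l_n=l_{n+2}$. Either both
or neither of $n+1$, $n+2$ are jumps, so both or neither lie in $S'$. If
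neither does, then $K^m$ keeps its boundary value $2l(l+l')$ for all $m$.
If both do, then $K^m$ has this value for $m<\min S$ and is constant for
$m\ge\max S$. Since (III) occurs only at columns $m\notin S$, the single
condition $K^{\max S}=2l(l+l')$ gives all its instances on these rows.
Hence all the equations (III) follow from at most $|S'|-1$ analytic
conditions on $t$. Likewise the equations (III$'$) follow from at most
$|S|-1$ conditions.

These conditions hold at $t=0$, and
\[
|S|+|S'|-2<|S|\,|S'|.
\]
Analytic equations fewer in number than the unknowns have no isolated
solution. So there is a small solution $t\ne0$, and we take the square of
radius $\rho$ about a site where $t_{m,n}\ne0$.
\end{proof}

If the gauge is fixed, we absorb $F$ and $G$ in the coefficients, and $\B$
then consists of identities. If both sequences have a jump, Proposition
\ref{prop:local} contradicts (B2). This proves Theorem \ref{thm:fixed}.

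\subsection{Bilinearization with an arbitrary gauge}
A gauge depending on the solution does give more freedom. Suppose that $k$
has a single jump, at $m=0$. Equation (I) is invariant under $G_n$, so we
may normalize $\tau_n^0=1$, and eq.(\ref{tri}) at $m=0$ becomes bilinear.
Together with (I) for $m\ne0$ and $\tau_n^0\tau_{n+1}^0=(\tau_n^0)^2$,
this gives a bilinear form for every sequence $l_n$. The next theorem
shows that no device of this kind works in general.

\begin{theorem}\label{thm:free}
Assume eq.(\ref{nonres}). If both $k$ and $l$ have infinitely many jumps,
then eq.(\ref{kdv}) has no bilinear form. In particular, for periodic
sequences a bilinear form exists if and only if one of them is constant.
\end{theorem}

The idea is that a solution takes independent values in $M^2$ distant
windows, while the gauge offers only $O(M)$ parameters there. We work with
any $r\ge2$. For a rectangle $R$, let $V(R)$ be the closure of the
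restrictions to $R$ of the determinants (\ref{casr}). By Lemma
\ref{lem:rep} it is an irreducible cone. Let $\PV(R)$ be its
projectivization.

\begin{lemma}\label{lem:sep}
Let $R_1$ and $R_2$ be rectangles with the same rows, and let $d_1$ be the
sum of the width and the height of $R_1$. Suppose that the left side of
$R_2$ lies $rq$ steps to the right of that of $R_1$, where $q\ge2d_1$.
Then the restrictions of the Casorati determinants are dense in
$\PV(R_1)\times\PV(R_2)$. The same holds with rows and columns
interchanged.
\end{lemma}

\begin{proposition}\label{prop:gauge}
Let $\B$ satisfy {\rm(B1)} for the determinants (\ref{casr}). Let
$\Sigma,\Sigma'\subset\Z$ be infinite, and let $L\ge1$. Then there are a
square $R$ of radius $L$ centred in $\Sigma\times\Sigma'$ and a single
gauge $(F,G)$ on $R$ such that $F_mG_n\tau_n^m$ satisfies the equations of
$\B$ supported in $R$ for every Casorati determinant $\tau$.
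\end{proposition}

\begin{proof}
Lemma \ref{lem:sep} places no bound on the width of $R_2$. It therefore
extends by induction to any number of well separated rectangles: take for
$R_2$ the smallest rectangle containing all but the first.

Fix $M>4L+2$. Choose $n_1,\dots,n_M\in\Sigma'$, congruent modulo $r$ and
far apart compared with $L$. Then choose $m_1,\dots,m_M\in\Sigma$,
congruent modulo $r$ and far apart compared with $L$ and the spread of the
$n_j$. Let $R_{ij}$ be the square of radius $L$ about $(m_i,n_j)$. We
apply the lemma first to the $M$ strips spanned by $R_{i1},\dots,R_{iM}$,
and then inside each strip. It follows that the Casorati determinants are
dense in $Y=\prod_{i,j}\PV(R_{ij})$. Those without zeros remain dense,
since for each $N$ we remove only countably many hypersurfaces of
parameters.

The values of $F$ and $G$ on these squares form a torus $\Gamma$ of
dimension $2M(2L+1)<M^2$. Let $Z\subset\Gamma\times Y$ be the closed set
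on which the equations of $\B$ supported in the $R_{ij}$ hold. Suppose
that the proposition is false. Then each fibre of $Z\to\Gamma$ is a
product of $M^2$ proper closed subsets of the factors of $Y$. Hence
\[
\dim Z\le\dim\Gamma+\dim Y-M^2<\dim Y.
\]
But by (B1) the projection of $Z$ is dense in $Y$, a contradiction.
\end{proof}

To prove Theorem \ref{thm:free}, take $L=3\rho$ and let $\Sigma$,
$\Sigma'$ be the sets of jumps. On the square given by Proposition
\ref{prop:gauge}, the equations of $\B$ become identities once $F$ and $G$
are absorbed. Proposition \ref{prop:local} again contradicts (B2).

\subsection{Higher reductions of the discrete KP hierarchy}
For $r\ge3$, eq.(\ref{casr}) is the soliton $\tau$ function of the lattice
Gel'fand--Dikii hierarchy, with $r=3$ the Boussinesq case. The intervals
may be constant or not.

\begin{theorem}\label{thm:GD}
Let $r\ge3$ and assume eq.(\ref{nonresr}). The determinant (\ref{casr})
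has no nonzero bilinear identity. Moreover, if a set $\B$ of nonzero
bilinear equations satisfies {\rm(B1)}, then there are arbitrarily large
squares which contain the support of no member of $\B$.
\end{theorem}

Thus no gauge produces a bilinear equation of bounded stencil at every
site, and the trilinear equation of the lattice Boussinesq equation
\cite{ZZN} has the least possible degree. The bilinear discrete Boussinesq
equation of Date, Jimbo and Miwa (see \cite{FN}) does not contradict this.
Its two lattice directions are among those used in the reduction, which
corresponds to the excluded case $k^3=l^3$.

\begin{lemma}\label{lem:rank}
Let $r\ge3$ and let $X$ be generic. If $\alpha$ is a root of $e$, then
$\partial_{\alpha,\xi}D[e]$ is a nonzero linear form in $\xi$. If
$\beta\ne\alpha$ is another root, then
$\partial_{\alpha,\xi}\partial_{\beta,\eta}D[e]$ is a bilinear form of
rank two in $(\xi,\eta)$.
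\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:GD}]
Take a nonzero identity of one weight, with leading block
$[m,m']\times[n,n']$. Write $D_n^m$ for the $D[e]$ belonging to the site
$(m,n)$. If $m<m'$, apply $\partial_{\alpha,\xi}$ with
$\alpha=(-k_{m'-1})^r$. If $n<n'$, apply next $\partial_{\beta,\eta}$ with
$\beta=(-l_{n'-1})^r$. Only the leading block survives. If $m=m'$ or
$n=n'$, a single product is left, and it is nonzero by Lemmas
\ref{lem:rep} and \ref{lem:rank}. Otherwise we get
\[
c_1D_n^m\;\partial_{\alpha,\xi}\partial_{\beta,\eta}D_{n'}^{m'}
+c_2\bigl(\partial_{\alpha,\xi}D_n^{m'}\bigr)
\bigl(\partial_{\beta,\eta}D_{n'}^m\bigr)=0 .
\]
The two bilinear forms in $(\xi,\eta)$ have ranks two and one. Hence
$c_1=c_2=0$, which is a contradiction. The second assertion now follows
from Proposition \ref{prop:gauge} with $\Sigma=\Sigma'=\Z$.
\end{proof}

\section{Concluding remarks}
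We have determined every bilinear identity of the Casorati determinant on
a non-resonant plane lattice, for every $r$-reduction. Identities exist
only for $r=2$, and only where two consecutive intervals agree. When both
intervals keep changing, one must either accept the trilinear equation
(\ref{tri}) or introduce an auxiliary function as in \cite{KO}.

Our results concern the $\tau$ function of eq.(\ref{dep}), not other
dependent variable transformations. Three questions remain open. The first
is the classification when opposite intervals occur. The list is then
longer: if $k_{m+1}=-k_{m-1}$, the Hirota--Miwa equation itself fits into
the plane lattice. The second is the existence of a bilinear form with a
gauge depending on the solution, when both sequences have at least two
jumps and one of them has only finitely many. The third is the least
degree of a closed equation for the determinant (\ref{casr}) with general
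$r$ and general intervals.

\appendix
\section{Proof of determinant formulas}

\paragraph{Lemma \ref{lem:rep}}
We may assume that $\tau[1]\ne0$, which holds generically. The space
$W=\bigcap_i\ker\mu_i\subset\C[z]$ is stable under $z^r$, and it is
complementary to the polynomials of degree less than $N$. So it contains
monic polynomials $w_0,\dots,w_{r-1}$ of degrees $N,\dots,N+r-1$. Put
$w_{j+r}=z^rw_j$.

Let $E$ have degree $d$ and leading coefficient $\varepsilon$. We compute
in two ways the determinant of
$w_0,\dots,w_{d-1},E,zE,\dots,z^{N-1}E$ in the basis
$1,\dots,z^{N+d-1}$. Reduction modulo $W$ gives
$(-1)^{Nd}\tau[e]/\tau[1]$. Reduction modulo $E$ gives
$\varepsilon^N\det(w_0,\dots,w_{d-1}\bmod E)$. The product of the roots of
$E$ is $(-1)^d/\varepsilon$, so
\[
\tau[e]=\tau[1]\det\bigl(z^{-N}w_0,\dots,z^{-N}w_{d-1}\bmod E\bigr).
\]
By eq.(\ref{nonresr}), the map $z\mapsto z^r$ is injective on the roots of
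$E$, and its derivative is nonzero there. It therefore identifies
$\C[\lambda]/(e)$ with $\C[z]/(E)$. Let $\gamma(e)$ be the determinant of
$1,\dots,\lambda^{d-1}$ in the basis $1,\dots,z^{d-1}$, and let $X_j$ be
the class of $z^{-N}w_j$ in $\C[\lambda]/(h)$. Then
$\tau[e]=\tau[1]\gamma(e)D[e](X)$ for all $e|h$. The case $N=0$ shows that
$D[e]\not\equiv0$.

Conversely, let $w_0,\dots,w_{r-1}$ be any monic polynomials of these
degrees. They generate a $\C[\lambda]$-module $W$ of codimension $N$.
Suppose that $\lambda$ has $N$ distinct nonzero eigenvalues $p_i^r$ on
$\C[z]/W$. The dual eigenvectors annihilate $(z^r-p_i^r)\C[z]$, so they
have the form of the $\mu_i$. This condition on the $w_j$ is open, and by
the first part it is satisfied by some $w_j$. Hence generic $w_j$ come
from Casorati determinants. For $N\ge\deg h$ the corresponding $X$ are
dense modulo $h$, and $\tau[1]$ can be rescaled freely.

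\paragraph{Lemma \ref{lem:H}(a) and (b)}
We have $\langle\lambda^j\rangle_e=0$ for $j<d-1$ and
$\langle\lambda^{d-1}\rangle_e=1$. So we may use
$g\mapsto\langle\lambda^ig\rangle_e$, $0\le i<d$, as coordinates, at the
cost of a sign. The vectors in $D[e](1,f)$ are $\lambda^j$ for
$j<\lceil d/2\rceil$ and $\lambda^jf$ for $j<\lfloor d/2\rfloor$. On the
first group, the coordinates with $i<\lfloor d/2\rfloor$ vanish, and the
others form an antitriangular block of determinant $\pm1$. This proves
(a).

The variation $f\mapsto f+t\theta$ adds $t\,c\,g(\alpha)$ to
$\langle gf\rangle_e$, where $c\ne0$. In the basis
$1,(\lambda-\alpha),(\lambda-\alpha)\lambda,\dots$ only the first diagonal
entry of the Hankel matrix changes. Its cofactor is
$\det\langle(\lambda-\alpha)^2\lambda^{i+j}f\rangle_e
=H[e/(\lambda-\alpha)^2]$. This proves (b).

\paragraph{Lemma \ref{lem:H}(c) and (d)}
We use three facts.
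\begin{itemize}
\item $H[e]$ is homogeneous in $f$ of degree $\lfloor d/2\rfloor$.
\item If $f$ is a divisor of $e$ of degree $\lceil d/2\rceil$, then the
Hankel matrix is antitriangular and $H[e]=\pm1$.
\item If $\deg\gcd(f,e)>\lceil d/2\rceil$, then $H[e]=0$, because the rank
of the matrix is at most $d-\deg\gcd(f,e)$.
\end{itemize}
Put $a=\deg A$ and $b=\deg B$. If both are odd, the two expressions in (c)
have different degrees in $f$. Otherwise we may assume that $b$ is even.
Choose a divisor $f$ of $AB$ of degree $\lceil(a+b)/2\rceil$ with
$\deg\gcd(f,B)\ge b/2+1$. Then $H[AB]=\pm1$ and $H[B]=0$. Since
$H[A]H[B]\not\equiv0$, this proves (c).

For (d), choose a divisor $f$ of $B$ of degree $\lceil b/2\rceil+1\le b$.
Then $H[u^2B]=\pm1$ and $H[B]=0$. If $b$ is odd, $H[uB]=0$ as well. If $b$
is even, $H[u]H[uB]$ has lower degree in $f$ than the other two
expressions, so it cannot occur in a relation. In both cases $H[u^2B]$
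cannot occur. Finally, $H[u^2]H[B]=f'(\alpha)H[B]$ depends on
$f'(\alpha)$, while $H[u]H[uB]$ does not. This proves (d).

\paragraph{Lemma \ref{lem:sep}}
Place the origin at the lower left corner of $R_1$. Let $h_1$, $e_0$ and
$e_0h_2$ be the polynomials of the upper right corner of $R_1$ and of the
lower left and upper right corners of $R_2$. Then $\deg h_1=d_1$,
$\deg e_0=rq$, and $h_1$ divides $h=e_0h_2$.

Choose monic polynomials $g_1,\dots,g_{r-1}$ of degree $q$ such that
$\Pi=g_1\cdots g_{r-1}$ has simple roots and is coprime to $h$. For each
root $\zeta$ of $g_i$ take a parameter $t_\zeta\ne0$, and put
$c_\zeta=-e_0(\zeta)/(\Pi'(\zeta)g_i'(\zeta))\ne0$. Define
\begin{gather*}
y_i=g_i\sum_{g_i(\zeta)=0}\frac{t_\zeta}{\lambda-\zeta},\qquad
\bar y_i=g_i\sum_{g_i(\zeta)=0}\frac{c_\zeta/t_\zeta}{\lambda-\zeta},\\
g_0=\frac{e_0}{\Pi}+\sum_{i=1}^{r-1}\frac{y_i\bar y_i}{g_i}.
\end{gather*}
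The residues of $g_0$ cancel, so it is a monic polynomial of degree $q$.
Let $Q$ be the matrix with diagonal $g_0,\dots,g_{r-1}$, with $Q_{0i}=y_i$
and $Q_{i0}=\bar y_i$ for $i\ge1$, and with zeros elsewhere. Then
$Q=\lambda^q\,\mathrm{Id}+(\text{lower degree})$. Given a vector $X'$, we
define $X$ modulo $h$ by
\begin{equation}
X_0=\Pi\Bigl(X_0'-\sum_{i\ge1}\frac{y_iX_i'}{g_i}\Bigr),\qquad
X_i=\frac{e_0X_i'-\bar y_iX_0}{g_i}\quad(i\ge1).
\label{XX}
\end{equation}
Substitution gives $QX\equiv e_0X'$ modulo $h$.

By adding earlier members of the sequence (\ref{seq}), we can replace
$\lambda^{q+j}X_i$ by $\lambda^j(QX)_i\equiv e_0\lambda^jX_i'$. The
determinant becomes block triangular in the basis
$1,\dots,\lambda^{rq-1},e_0,\lambda e_0,\dots$, and we obtain
\begin{equation}
D[e_0e](X)=D[e_0](X)\,D[e](X')\qquad(e|h_2).
\label{fac}
\end{equation}
If $X_0$ is invertible modulo $e_0$, the sequence (\ref{seq}) spans
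$\C[\lambda]/(e_0)$. Since $QX\equiv0$ modulo $e_0$, its first $rq$
members already span, and so $D[e_0](X)\ne0$.

Fix $X'$ with $X_0'$ and $X_1'$ coprime to $h$. Then $X_0$ is invertible
modulo $e_0$ for small $t$, and hence for generic $t$. By eq.(\ref{fac}),
the corresponding point of $\PV(R_2)$ does not depend on $t$.

We claim that the vectors $X$ are dense modulo $h_1$ as $t$ varies. We
have
\[
\frac{\partial(y_i,\bar y_i)}{\partial t_\zeta}
=\frac{g_i}{\lambda-\zeta}\Bigl(1,-\frac{c_\zeta}{t_\zeta^2}\Bigr).
\]
Any $d_1$ of the fractions $1/(\lambda-\zeta)$ form a basis of
$\C[\lambda]/(h_1)$, because the numerator of a combination of them has
degree less than $d_1$. Since $q\ge2d_1$, we can make $c_\zeta/t_\zeta^2$
equal to $1$ at $d_1$ roots of each $g_i$, and to $-1$ at $d_1$ other
roots. At such a point the map $t\mapsto(y_i,\bar y_i\bmod h_1)_i$ has
surjective differential, so its image is dense. In eq.(\ref{XX}), $y_1$
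can be used to prescribe $X_0$. When $X_0$ is invertible, $\bar y_i$ can
then be used to prescribe $X_i$. The claim follows, and the points
obtained in $\PV(R_1)$ are dense.

It remains to vary $X'$. The points $(\gamma(e_0e)D[e](X'))_e$ lie in
$V(R_2)$, and they differ from the parametrization of Lemma \ref{lem:rep}
only by fixed nonzero factors. The cone over them therefore has the same
dimension as the irreducible variety $V(R_2)$, and it is dense in it.

\paragraph{Lemma \ref{lem:rank}}
Let $\epsilon_0,\dots,\epsilon_{r-1}$ be the standard basis of
$\C[\lambda]^r$. Let $\mathcal F_d$ be the span of the first $d$ members
of $\epsilon_0,\dots,\epsilon_{r-1},\lambda\epsilon_0,\dots$, with
$\mathcal F_d=0$ for $d\le0$. Then $D[e]$ is the determinant of the map
$\mathcal F_d\to\C[\lambda]/(e)$, $U\mapsto U\cdot X$. We take $X$ such
that $D$ is nonzero for all divisors of $e$.

Let $e'$ be $e/(\lambda-\alpha)$ for the first assertion and
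$e/((\lambda-\alpha)(\lambda-\beta))$ for the second. The kernel
$\mathcal K$ of $\mathcal F_d\to\C[\lambda]/(e')$ has dimension one or
two, respectively, and the variations of $X$ do not change this map. Let
$U$, or $U$ and $U'$, be a basis of $\mathcal K$. Up to nonzero factors,
the two derivatives are
\[
U(\alpha)\cdot\xi\qquad\text{and}\qquad
\begin{vmatrix}
U(\alpha)\cdot\xi&U'(\alpha)\cdot\xi\\
U(\beta)\cdot\eta&U'(\beta)\cdot\eta
\end{vmatrix}.
\]
It suffices to show that evaluation at $\alpha$ is injective on
$\mathcal K$, since the same argument applies to $\beta$. An element of
$\mathcal K$ vanishing at $\alpha$ has the form $(\lambda-\alpha)\tilde U$
with $\tilde U\in\mathcal F_{d-r}$. Then $\tilde U\cdot X$ vanishes modulo
a divisor of $e$ of degree at least $d-3\ge d-r$. Since $D$ is nonzero for
that divisor, $\tilde U=0$.

\begin{thebibliography}{99}
\bibitem{Mat} N. Matsuura, Discrete KdV and discrete modified KdV
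equations arising from motions of planar discrete curves, Int. Math. Res.
Not. (2012) 1681.
\bibitem{Hir} R. Hirota, Nonlinear partial difference equations I, II,
J. Phys. Soc. Jpn. \textbf{43} (1977) 1424, 2074.
\bibitem{KO} K. Kajiwara and Y. Ohta, Bilinearization and Casorati
determinant solution to the non-autonomous discrete KdV equation, J. Phys.
Soc. Jpn. \textbf{77} (2008) 054004, arXiv:0802.0757.
\bibitem{HKM} M. Hay, K. Kajiwara and T. Masuda, Bilinearization and
special solutions to the discrete Schwarzian KdV equation,
arXiv:1102.1829.
\bibitem{SZZ} Y. Shi, D.-J. Zhang and S.-L. Zhao, Solutions to the
non-autonomous ABS lattice equations: Casoratians and bilinearization,
arXiv:1201.6478.
\bibitem{WZM} J. Wang, D.-J. Zhang and K. Maruno, Connection between the
symmetric discrete AKP system and bilinear ABS lattice equations, Physica
D \textbf{462} (2024) 134155.
\bibitem{Atk} J. Atkinson, The tau function for ABS equations,
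arXiv:2410.21148.
\bibitem{HZ} J. Hietarinta and D.-J. Zhang, Hirota's method and the search
for integrable partial difference equations. 1. Equations on a $3\times3$
stencil, arXiv:1210.4708.
\bibitem{Mase} T. Mase, Investigation into the role of the Laurent
property in integrability, arXiv:1505.01722.
\bibitem{NPCQ} F.~W. Nijhoff, V.~G. Papageorgiou, H.~W. Capel and
G.~R.~W. Quispel, The lattice Gel'fand--Dikii hierarchy, Inverse Problems
\textbf{8} (1992) 597.
\bibitem{ZZN} D.-J. Zhang, S.-L. Zhao and F.~W. Nijhoff, Direct
linearization of extended lattice BSQ systems, Stud. Appl. Math.
\textbf{129} (2012) 220.
\bibitem{KNMQ} P.~H. van der Kamp, F.~W. Nijhoff, D.~I. McLaren and
G.~R.~W. Quispel, On trilinear and quadrilinear equations associated with
the lattice Gel'fand--Dikii hierarchy, arXiv:2407.11175.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV
type, Publ. Math. IH\'ES \textbf{61} (1985) 5.
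\bibitem{Jac} C.~G.~J. Jacobi, J. Reine Angew. Math. \textbf{30} (1846)
127.
\bibitem{STZ} V.~P. Spiridonov, S. Tsujimoto and A.~S. Zhedanov,
Integrable discrete time chains for the Frobenius--Stickelberger--Thiele
polynomials, Commun. Math. Phys. \textbf{272} (2007) 139.
\bibitem{FN} W. Fu and F.~W. Nijhoff, On reductions of the discrete
Kadomtsev--Petviashvili-type equations, arXiv:1705.04819.
\end{thebibliography}
\end{document}
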